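\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gto}{\rightharpoonup_{\rm g}}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the many-body RAGE theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The many-body RAGE theorem of Lampart and Lewin says that the geometric limits of the time averages of an $N$-body evolution are mixtures of bound states of at most $N$ particles. We give a short proof under the original hypotheses. It consists of differentiating one matrix element of a reduced density matrix, followed by a downward induction on the number of particles. It requires neither a well-posedness theory for the BBGKY hierarchy nor a regularization of the interaction.
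\end{abstract}

\maketitle

\section{Introduction and main result}

Let $H$ be a self-adjoint operator and $\gamma$ a density matrix. In one of its forms, the theorem of Ruelle~\cite{Ruelle}, Amrein--Georgescu~\cite{AG} and Enss~\cite{Enss} asserts that the weak-$\ast$ limit points of
\[
\frac1T\int_0^T e^{-itH}\gamma\,e^{itH}\,dt,\qquad T\to\infty,
\]
are positive combinations of projections onto eigenvectors of $H$. For several particles, this limit discards much of the information. If one particle leaves while the others settle in a bound state $\phi$, the wave function looks like $\phi\otimes\psi_t$ with $\psi_t\rightharpoonup0$. Its weak limit is zero, whatever $\phi$ may be. Scattering theory recovers $\phi$, but only for sufficiently fast decaying interactions~\cite{Derezinski}. Lampart and Lewin~\cite{LL} showed that the bound states of the remaining particles can be recovered with no assumption on the rate of decay, by taking the limit in the geometric topology of~\cite{Lewin}.

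Their proof, the only one we are aware of, shows that the time evolution is geometrically continuous on sets of bounded energy. To this end they find an integral form of the BBGKY hierarchy that makes sense for form-bounded interactions. They show that the evolution solves it, by regularizing the interaction and proving convergence of the unitary groups in the energy norm. They then establish uniqueness and pass to the limit in the hierarchy. A remark in~\cite{LL} suggests an alternative, which is to show that a suitable space of observables is invariant under the dynamics. Invariance results of this kind were later obtained by Buchholz~\cite{Buchholz} and Siebert~\cite{Siebert}, for continuous pair potentials vanishing at infinity.

The purpose of this paper is to show that no information on the evolution over finite times is needed, apart from conservation of energy. We use that the time derivative of a bounded quantity has zero long time average, and that it vanishes identically in an eigenstate. We apply this to a matrix element of the $n$-particle density matrix. The first fact gives an identity for the limiting state. By induction, the second one removes from it the sectors with more than $n$ particles. What is left says that the $n$-particle sector is stationary.

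\subsection*{Geometric convergence}
Let $\gH$ be a separable complex Hilbert space, with scalar product linear in the second argument. We fix the statistics and write $\gH^n\subset\gH^{\otimes n}$ for the symmetric or antisymmetric subspace, with $\gH^0=\C$. Bounded operators on $\gH^n$ are extended by zero to $\gH^{\otimes n}$. A \emph{state} is a positive operator of trace one, and $\gS_1$ is the trace class. The \emph{reduced density matrices} $G^{(n)}\in\gS_1(\gH^n)$ of $G\in\gS_1(\gH^m)$ are determined by
\[
\Tr\big(KG^{(n)}\big)=\binom mn\Tr\big((K\otimes1)G\big)
\]
for all bounded $K$ on $\gH^{\otimes n}$ if $n\leq m$, and by $G^{(n)}=0$ if $n>m$. For $G=G_0\oplus\cdots\oplus G_N$ on the truncated Fock space $\gH^0\oplus\cdots\oplus\gH^N$, we set $G^{(n)}=\sum_m G_m^{(n)}$. The following notion is due to Lewin~\cite{Lewin}.

\begin{definition}[Geometric convergence]
Let $\Gamma_k$ be states on $\gH^N$ and let $G=G_0\oplus\cdots\oplus G_N$ be a state on the truncated Fock space. We write $\Gamma_k\gto G$ if $\Tr(K\Gamma_k^{(n)})\to\Tr(KG^{(n)})$ for all $0\leq n\leq N$ and all compact operators $K$ on $\gH^n$.
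\end{definition}

\subsection*{Main result}
The Hamiltonians are
\[
H_n=H_n^0+\sum_{1\leq j<\ell\leq n}w_{j\ell},\qquad H_n^0=\sum_{j=1}^nh_j,
\]
on $\gH^n$, with $H_0=0$. Here $h$ is self-adjoint on $\gH$, $w$ is self-adjoint on $\gH^2$, and their subscripts indicate the factors on which they act. The hypotheses are those of~\cite{LL}. First, $h$ is bounded from below and normalized so that
\begin{equation}\label{eq:h}
h\geq1.
\end{equation}
Second, $w$ is infinitesimally form bounded: for every $\eps>0$ there is a constant $C_\eps$ such that
\begin{equation}\label{eq:w}
|\langle\Phi,w\Phi\rangle|\leq\eps\langle\Phi,(h_1+h_2)\Phi\rangle+C_\eps\|\Phi\|^2
\end{equation}
on the form domain of $h_1+h_2$ in $\gH^2$. By the KLMN theorem~\cite[Theorem~X.17]{RS}, the form sum $H_n$ is then self-adjoint, with the same form domain as $H_n^0$. Moreover, there is a constant $c_n$ such that
\begin{equation}\label{eq:coercive}
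H_n^0\leq 2H_n+c_n.
\end{equation}
Third, the bounded self-adjoint operator $B:=(h_1+h_2)^{-1/2}w(h_1+h_2)^{-1/2}$ has the property that
\begin{equation}\label{eq:compact}
(K_1+K_2)B\ \text{ is compact on $\gH^2$ for every compact $K$ on $\gH$,}
\end{equation}
where $K_1=K\otimes1$ and $K_2=1\otimes K$.

\begin{theorem}[Many-body RAGE~\cite{LL}]\label{thm:main}
Assume \eqref{eq:h}, \eqref{eq:w} and \eqref{eq:compact}. For an arbitrary state $\Gamma$ on $\gH^N$, let
\[
M(T):=\frac1T\int_0^Te^{-itH_N}\Gamma\,e^{itH_N}\,dt.
\]
Every sequence of times tending to infinity has a subsequence along which $M(T)$ converges geometrically. Whenever $T_k\to\infty$ and $M(T_k)\gto M_\infty=G_0\oplus\cdots\oplus G_N$, we have
\begin{equation}\label{eq:mixture}
G_n=\sum_j\alpha_{n,j}\ketbra{\phi_{n,j}}{\phi_{n,j}},\qquad 0\leq n\leq N,
\end{equation}
where the $\phi_{n,j}$ are orthonormal eigenvectors of $H_n$, $\alpha_{n,j}\geq0$ and $\sum_{n,j}\alpha_{n,j}=1$.
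\end{theorem}

The state $\Gamma$ may have infinite energy. For the consequences of the theorem concerning Schr\"odinger operators and the CAR and CCR algebras, we refer to~\cite{LL}.

Several elements of our argument come from~\cite{LL}: the reformulation of \eqref{eq:mixture} as stationarity, the approximation by states of finite energy, and the expansion in powers of $h^{-1}$ in Lemma~\ref{lem:compact}. The triangular structure of the hierarchy is also used there, to prove uniqueness and continuity. Testing the Krylov--Bogoliubov averages~\cite{KB} against the generator of a dynamics is a familiar idea for Markov processes. In that setting one returns to actual invariance through Echeverr\'ia's criterion~\cite{Echeverria,BK}, which assumes well-posedness. Here the induction plays this role.

The next section contains the proof of Theorem~\ref{thm:main}. No result of~\cite{LL} or~\cite{Lewin} is assumed.

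\section{Proof of Theorem~\ref{thm:main}}

We call a positive operator $G\in\gS_1(\gH^n)$ \emph{stationary} if it commutes with $e^{-itH_n}$ for all $t$. Its eigenspaces for nonzero eigenvalues are then finite-dimensional and invariant under this group. Diagonalizing the group on each of them puts $G$ in the form \eqref{eq:mixture}. So we have to prove that convergent subsequences exist and that every $G_n$ is stationary.

The first point is a general fact~\cite[Lemma~3]{Lewin}. We state it together with an elementary bound and prove both in Appendix~\ref{app}.

\begin{lemma}\label{lem:limits}
Every sequence of states on $\gH^N$ has a geometrically convergent subsequence. If $\Gamma_k\gto\bigoplus_nG_n$ and $\Gamma_k'\gto\bigoplus_nG'_n$, then, in operator norm,
\[
\|G_n-G_n'\|\leq\binom Nn\sup_k\|\Gamma_k-\Gamma_k'\|_{\gS_1}.
\]
\end{lemma}

From now on, we fix $T_k\to\infty$ such that $M(T_k)\gto M_\infty=\bigoplus_nG_n$.

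\subsection*{Step 1}
We may assume that $\Gamma$ is a finite convex combination of pure states $\ketbra\Psi\Psi$ with $\Psi\in D(H_N)$. Indeed, any state $\Gamma$ is within $\delta$ of such a state $\Gamma'$ in trace norm, for every $\delta>0$, and then $\|M(T)-M'(T)\|_{\gS_1}\leq\delta$ for all $T$. By Lemma~\ref{lem:limits}, $M'(T_k)\gto\bigoplus_nG_n'$ along a subsequence, with $\|G_n-G_n'\|\leq\binom Nn\delta$. It remains to note that stationarity is preserved under norm limits.

For a positive trace-class operator $G$, on $\gH^m$ or on the truncated Fock space, let
\[
\cE(G):=\Tr\big(hG^{(1)}\big)=\sup\big\{\Tr\big(KG^{(1)}\big):\ K\text{ of finite rank},\ 0\leq K\leq h\big\}.
\]
This quantity is countably additive in $G$, and $\cE(\ketbra\Psi\Psi)=\langle\Psi,H_m^0\Psi\rangle$ for $\Psi\in\gH^m$. Put $\Gamma(t)=e^{-itH_N}\Gamma e^{itH_N}$. By \eqref{eq:coercive} and conservation of energy, there is $E<\infty$ such that $\cE(\Gamma(t))\leq E$ for all $t$. For each $K$ as above, the bound $\Tr(K\Gamma(t)^{(1)})\leq E$ can be averaged in time and passes to the limit. Hence
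\begin{equation}\label{eq:energy}
\sup_t\cE(\Gamma(t))\leq E,\qquad \sum_{m=0}^N\cE(G_m)=\cE(M_\infty)\leq E.
\end{equation}

\subsection*{Step 2}
We now show that the time derivative of a matrix element of the $n$-particle density matrix is geometrically continuous, up to an arbitrarily small multiple of the energy.

It is convenient to work on the full tensor products. Recall that $B$ is extended by zero to $\gH^{\otimes2}$, which preserves \eqref{eq:compact}. Let $\cQ_m\subset\gH^{\otimes m}$ be the form domain of $H_m^0$. For $\Phi,\Psi\in\cQ_m$, we set
\[
\langle\Phi,w_{j\ell}\Psi\rangle:=\big\langle B_{j\ell}(h_j+h_\ell)^{1/2}\Phi,(h_j+h_\ell)^{1/2}\Psi\big\rangle.
\]
The expression for $H_m$ thus defines a Hermitian form $q_m$ on $\cQ_m$, which is invariant under permutations. It satisfies
\begin{equation}\label{eq:form}
q_m(\Phi,\Psi)=\langle\Phi,H_m\Psi\rangle\qquad\text{for }\Phi\in\cQ_m,\ \Psi\in D(H_m),
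\end{equation}
since neither side changes when $\Phi$ is projected onto $\gH^m$. Hypothesis \eqref{eq:compact} enters only through the next lemma.

\begin{lemma}\label{lem:compact}
Let $n\geq1$ and $R:=(h_n^{-1}+h_{n+1}^{-1})^{1/2}$. If $K$ is compact on $\gH^{\otimes n}$, then $B_{n,n+1}R\,(K\otimes1)$ is compact on $\gH^{\otimes(n+1)}$.
\end{lemma}

\begin{proof}
We first prove this without the factor $R$. By linearity and density, we may take $K=\ketbra{v\otimes f}{v'}$ with unit vectors $v\in\gH^{\otimes(n-1)}$ and $f\in\gH$. For $P=\ketbra ff$, the operator
\[
BP_1=B(P_1+P_2)P_1-B(P\otimes P)
\]
is compact on $\gH^{\otimes2}$, by the adjoint of \eqref{eq:compact}. Therefore $B_{n,n+1}(K\otimes1)=(\ketbra vv\otimes BP_1)(K\otimes1)$ is compact.

By the Weierstrass theorem, $R$ is a norm limit of polynomials in $h_n^{-1}$ and $h_{n+1}^{-1}$. Each monomial contributes
\[
B_{n,n+1}h_n^{-a}h_{n+1}^{-b}(K\otimes1)=B_{n,n+1}\big((h_n^{-a}K)\otimes1\big)h_{n+1}^{-b},
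\]
which is compact by the first part.
\end{proof}

\begin{proposition}\label{prop:derivative}
Let $1\leq n\leq N$, $u\in D(H_n)$ and $\eps>0$. There is a finite-rank operator $F$ on $\gH^{\otimes(n+1)}$ such that the real-linear functional
\[
J(G):=2\Im\Big(\langle H_nu,G^{(n)}u\rangle+\Tr\big(FG^{(n+1)}\big)\Big)
\]
has the following property. If $n\leq m\leq N$, $\Psi\in D(H_m)$ and $\gamma(t)=e^{-itH_m}\ketbra\Psi\Psi e^{itH_m}$, then for all $t$
\begin{equation}\label{eq:key}
\Big|\frac{d}{dt}\langle u,\gamma(t)^{(n)}u\rangle-J(\gamma(t))\Big|\leq\eps\,\cE(\gamma(t)).
\end{equation}
\end{proposition}

\begin{proof}
Since the evolution preserves $D(H_m)$, it is enough to consider $t=0$. Write $\gamma=\gamma(0)$ and $X=\ketbra uu\otimes1$ on $\gH^{\otimes m}$. Then $X\Psi=u\otimes\chi\in\cQ_m$, where $\chi=(\langle u|\otimes1)\Psi\in\cQ_{m-n}$. By \eqref{eq:form}, the derivative in \eqref{eq:key} equals
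\[
2\binom mn\Im\langle X\Psi,H_m\Psi\rangle=2\binom mn\Im q_m(u\otimes\chi,\Psi).
\]
We sort the terms of $q_m(u\otimes\chi,\Psi)$ into three groups.
\begin{itemize}
\item Those involving only the first $n$ particles add up to $\langle H_nu\otimes\chi,\Psi\rangle=\binom mn^{-1}\langle H_nu,\gamma^{(n)}u\rangle$, by \eqref{eq:form} for $q_n$.
\item Those involving only the last $m-n$ particles add up to $q_{m-n}(\chi,\chi)$, which is real.
\item The $n(m-n)$ terms $\langle X\Psi,w_{j\ell}\Psi\rangle$ with $j\leq n<\ell$ are all equal. Indeed, permutations preserving $\{1,\dots,n\}$ commute with $X$ and change $\Psi$ at most by a sign.
\end{itemize}
As $(m-n)\binom mn=(n+1)\binom m{n+1}$, the derivative is therefore
\begin{equation}\label{eq:derivative}
2\Im\Big(\langle H_nu,\gamma^{(n)}u\rangle+n(n+1)\binom m{n+1}\langle X\Psi,w_{n,n+1}\Psi\rangle\Big).
\end{equation}
For $m=n$ the last term is absent and $\gamma^{(n+1)}=0$, so \eqref{eq:key} holds with any $F$.

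Let $m>n$ and $S=(h_n+h_{n+1})^{1/2}$. Operators on $\gH^{\otimes(n+1)}$ will act on the first $n+1$ factors. We have $S(u\otimes\chi)=R(h_n^{1/2}u\otimes h_{n+1}^{1/2}\chi)$, and hence
\[
\langle X\Psi,w_{n,n+1}\Psi\rangle=\big\langle Lh_{n+1}^{1/2}\Psi,S\Psi\big\rangle,\qquad
L:=B_{n,n+1}R\,\big(\ketbra{h_n^{1/2}u}{u}\otimes1\big).
\]
By Lemma~\ref{lem:compact}, $L$ is compact on $\gH^{\otimes(n+1)}$. We can thus find a finite sum $L'=\sum_i\ketbra{\xi_i}{\eta_i}$, with $\xi_i,\eta_i\in\cQ_{n+1}$, such that
\[
2n(n+1)\binom N{n+1}\|L-L'\|\leq\eps.
\]
Since $\|h_{n+1}^{1/2}\Psi\|\,\|S\Psi\|\leq\cE(\gamma)$, replacing $L$ by $L'$ changes \eqref{eq:derivative} by at most $\eps\,\cE(\gamma)$. After this replacement, \eqref{eq:derivative} is exactly $J(\gamma)$ for the operator
\[
F:=n(n+1)\sum_i\ketbra{h_{n+1}^{1/2}\eta_i}{S\xi_i},
\]
which depends on neither $m$ nor $\Psi$.
\end{proof}

\subsection*{Step 3}
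We prove that $G_n$ is stationary by downward induction. Let $1\leq n\leq N$ and assume that $G_m$ is stationary for $n<m\leq N$, an empty assumption when $n=N$. Take $u\in D(H_n)$ and $\eps>0$, and let $J$ be given by Proposition~\ref{prop:derivative}. It is continuous both in trace norm and for geometric convergence.

First we apply \eqref{eq:key} to the pure states composing $\Gamma$ and average over $[0,T]$. Using \eqref{eq:energy} and $0\leq\langle u,\Gamma(t)^{(n)}u\rangle\leq\binom Nn\|u\|^2$, we get
\[
|J(M(T))|\leq\eps E+\binom Nn\frac{\|u\|^2}{T},\qquad\text{and so}\qquad |J(M_\infty)|\leq\eps E.
\]
Next we apply \eqref{eq:key} to an eigenvector of $H_m$, for which the derivative is zero. For $m>n$, the operator $G_m$ has the form \eqref{eq:mixture}, and summing over its eigenvectors gives
\[
|J(G_m)|\leq\eps\,\cE(G_m).
\]
Finally, by the definition of $J$, we have $J(G_m)=0$ for $m<n$ and $J(G_n)=2\Im\langle H_nu,G_nu\rangle$. Altogether,
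\[
2\,\big|\Im\langle H_nu,G_nu\rangle\big|=\Big|J(M_\infty)-\sum_{m>n}J(G_m)\Big|\leq2\eps E,
\]
by \eqref{eq:energy}. Since $\eps$ is arbitrary, $\Im\langle H_nu,G_nu\rangle=0$ for every $u\in D(H_n)$. Applied to $u_t=e^{itH_n}u$, this yields
\[
\frac{d}{dt}\langle u_t,G_nu_t\rangle=2\Im\langle H_nu_t,G_nu_t\rangle=0.
\]
The bounded operators $e^{-itH_n}G_ne^{itH_n}$ and $G_n$ thus have the same quadratic form on the dense subspace $D(H_n)$. Hence they are equal, and $G_n$ is stationary. This closes the induction. As $G_0$ is a number, it is stationary as well, and Theorem~\ref{thm:main} is proved.\qed

\begin{remark}
It is noted in~\cite{LL} that the theorem also holds for the means $T^{-1}\int_\R\rho(t/T)\Gamma(t)\,dt$, where $\rho\geq0$ and $\int_\R\rho=1$. The proof above covers this case. For $\rho\in C^1_c(\R)$, an integration by parts shows that the derivative in \eqref{eq:key} still has mean $O(1/T)$. For general $\rho$, one approximates $\rho$ in $L^1(\R)$ and argues as in Step~1.
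\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:limits}}\label{app}

The argument is a simple instance of localization in Fock space~\cite{DG,Lewin}. By the Banach--Alaoglu theorem, we may pass to a subsequence along which $\Gamma_k^{(n)}$ converges weakly-$\ast$ in $\gS_1(\gH^n)$ to some $\gamma_n$, for every $0\leq n\leq N$. Starting from $n=N$, define self-adjoint trace-class operators by
\[
G_n:=\gamma_n-\sum_{m>n}G_m^{(n)}.
\]
Then $G=\bigoplus_nG_n$ is the unique operator of this form with $G^{(n)}=\gamma_n$ for all $n$, and the case $n=0$ gives $\Tr G=1$. We must show that $G_n\geq0$.

Let $A=\ketbra uu$ with a unit vector $u\in\gH^n$, and let $P$ be an orthogonal projection of finite rank on $\gH$. For $\gamma\in\gS_1(\gH^m)$ with $n\leq m\leq N$, expanding the tensor power and using permutation symmetry gives
\begin{multline*}
\binom mn\Tr\Big(\big(A\otimes(1-P)^{\otimes(m-n)}\big)\gamma\Big)\\
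=\sum_{r=0}^{N-n}(-1)^r\binom{n+r}{n}\Tr\Big(\big(A\otimes P^{\otimes r}\big)\gamma^{(n+r)}\Big),
\end{multline*}
because $\binom mn\binom{m-n}r=\binom{n+r}n\binom m{n+r}$. The right side involves only compact operators, and it vanishes for $m<n$. We apply this identity to $\Gamma_k$ and to each $G_m$, and obtain
\begin{multline*}
\lim_{k\to\infty}\binom Nn\Tr\Big(\big(A\otimes(1-P)^{\otimes(N-n)}\big)\Gamma_k\Big)\\
=\sum_{m=n}^N\binom mn\Tr\Big(\big(A\otimes(1-P)^{\otimes(m-n)}\big)G_m\Big).
\end{multline*}
Now let $P\to1$ strongly along a sequence. The terms with $m>n$ tend to zero, so that
\[
\langle u,G_nu\rangle=\lim_{P\to1}\lim_{k\to\infty}\binom Nn\Tr\Big(\big(A\otimes(1-P)^{\otimes(N-n)}\big)\Gamma_k\Big).
\]
The operator $A\otimes(1-P)^{\otimes(N-n)}$ lies between $0$ and $1$. Hence $G_n\geq0$, and $G$ is a state. The last formula holds for every geometrically convergent sequence. Subtracting the formulas for $\Gamma_k$ and $\Gamma_k'$ and taking the supremum over $u$ gives the bound on $\|G_n-G_n'\|$.\qed

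\end{document}
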